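# Ties, Shuffles and Edges: Tracy–Widom Limits for General Dependency Measures in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the extreme eigenvalues of a matrix of pairwise dependency coefficients between $p$ independent variables, when $p$ is at most proportional to the sample size $n$. No algebraic form is prescribed for the coefficient. It only has to react moderately when one or two pairs of observations are exchanged. The marginal distributions may differ from each other and may have atoms. We locate the edge of the spectrum by a convex min–max problem and prove that, at a regular edge, the largest eigenvalues converge to the Airy$_1$ process. For continuous data and $\limsup p/n<1$, regularity is automatic for every such rank-based coefficient. For tied data we obtain distribution-free Tracy–Widom limits for Spearman's $\rho$ and the tie-adjusted Kendall's $\tau$. After a data-driven matrix scaling, we obtain them also for Hoeffding's $D$, the Blum–Kiefer–Rosenblatt $R$ and the Bergsma–Dassios $\tau^*$.

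## 1. Introduction

Structure among many variables is commonly sought by computing a dependency coefficient for every pair and inspecting the leading eigenvalues of the resulting matrix. To decide whether such an eigenvalue is a signal, one needs its distribution when the variables are independent. For the covariance of Gaussian data, the answer is the Tracy–Widom law [18]. In practice, many other coefficients are used. Spearman's $\rho$ and Kendall's $\tau$ require no moments, while Hoeffding's $D$ and its relatives also detect non-monotone dependence [8, 16]. Moreover, the data often contain ties.

The spectral theory of these matrices has been developed one coefficient at a time. For continuous data, the limiting spectral distribution is derived in [4] for $\rho$, in [5] for $\tau$, in [13] for Chatterjee's coefficient and in [14] for $D$, $R$ and $\tau^*$. Bao [6, 7] proved Tracy–Widom limits for $\tau$ and $\rho$ with continuous data and $p\asymp n$. Dörnemann, Fleermann and Heiny [15] admitted ties. They showed that the limiting spectral distribution of Spearman's matrix remains distribution-free, and found the rescaling that achieves the same for Kendall's matrix. Very recently, edge universality has been established for sample covariance matrices of vectors with concentrated quadratic forms [11, 21, 22], a class that includes Spearman's matrix. Those results concern positive semidefinite Gram matrices of vectors whose dimension is comparable to their number. A general dependency matrix has neither property, and ties make the covariance structure differ from row to row.

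The theme of [15] is to identify the rank-based matrices that remain spectrally universal under ties, and the normalization that they need. We take up this question for general coefficients and at the scale of individual eigenvalues. The results are the following.

1. We prove an Airy$_1$ limit at a regular edge for every coefficient that is stable under swaps of observations. The theorem holds conditionally on the observed values, and so it also describes the null distribution of the permutation test.
2. For continuous data and $\limsup p/n<1$, both edges are regular for every stable rank-based coefficient.
3. Spearman's matrix and the adjusted Kendall matrix of [15] have Tracy–Widom edges whose centering and scale do not depend on the ties.
4. For $D$, $R$ and $\tau^*$, a Sinkhorn scaling and a third-moment correction give a distribution-free Tracy–Widom limit. To our knowledge, no edge result was available for these matrices, even without ties.
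5. The regimes $p/n\to0$ and $p/n\to\gamma>0$ are treated together, with no lower bound on the growth of $p$.

We identify the limit through the loop equation criterion of Bourgade and Huang [9]. Ma, Fan and Misiakiewicz [21] used this criterion for sample covariance matrices, and we follow their overall plan, including the derivation of tightness from the loop equations (see also [10]). No local law is available for our model, so we prove one. The proof adapts recursive moment estimates [19], a Perron–Frobenius stability analysis [3], and the passage from Lipschitz to quadratic concentration [1]. The use of the symmetric group goes back to quasirandomness arguments [17], and our formula for the edge is an analogue of Lehner's [20].

Section 2 contains the results. The general theorem is proved in Section 3, and its applications in Section 4.

## 2. Extreme eigenvalues of several dependency measures

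### 2.1 Preliminaries

We let $p\to\infty$ and assume that $\gamma_p:=p/n$ is bounded. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $p$, $n$ or any index. The data matrix $(X_{is})\in\mathbb R^{p\times n}$ has independent rows $X_i$, and the entries within a row are i.i.d.

Let $\lambda_1(H)\ge\dots\ge\lambda_p(H)$ be the eigenvalues of a symmetric matrix $H$. We say that $H$ has an **Airy edge at $c_p$ with scale $\sigma_p$** if, for every fixed $k$,
$$\big(p^{2/3}(\lambda_j(H)-c_p)/\sigma_p\big)_{j\le k}$$
converges in distribution to the $k$ largest points of the Airy$_1$ process. For $k=1$ the limit is the Tracy–Widom law $TW_1$.

A *dependency measure* is a function $\varphi$ on $\mathbb R^n\times\mathbb R^n$ with
$$\varphi(\mathbf a,\mathbf b)=\varphi(\mathbf b,\mathbf a)=\varphi(\mathbf a\circ\sigma,\mathbf b\circ\sigma)\qquad\text{for all }\sigma\in\mathfrak S_n .$$
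Let $\bar\varphi_{ij}$ and $V_{ij}$ be the mean and variance of $\varphi(X_i,X_j\circ\pi)$ over a uniform permutation $\pi$, with the data held fixed. Both depend only on the multisets of values in rows $i$ and $j$.

For the named coefficients, we use the non-degeneracy condition of [15].

**Assumption 2.1.** $\displaystyle\limsup_{p\to\infty}\max_{i\le p}\sup_{t\in\mathbb R}\mathbb P(X_{i1}=t)<1$.

### 2.2 Five rank-based measures

Let $Q_{is}$ be the midrank of $X_{is}$ in its row. Spearman's matrix $\mathcal R$ is the Pearson correlation matrix of the midranks. The adjusted Kendall matrix $\mathbf T$ of [15] has zero diagonal and off-diagonal entries
$$T_{ij}=\frac{\sum_{s,t}\operatorname{sign}(X_{is}-X_{it})\operatorname{sign}(X_{js}-X_{jt})}{n(n-1)\sqrt{D_{ii}D_{jj}}},\qquad D_{ii}=\frac{12}{n^3}\sum_{s}\Big(Q_{is}-\frac{n+1}2\Big)^2 .$$

**Theorem 2.2 (Spearman's $\rho$ and Kendall's $\tau$).** *Under Assumption 2.1, let $H$ be either $\gamma_p^{-1/2}(\mathcal R-I)$ or $\frac32\gamma_p^{-1/2}\mathbf T$.*

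1. *$H$ has an Airy edge at $2+\sqrt{\gamma_p}$ with scale $(1+\sqrt{\gamma_p})^{4/3}$.*
2. *If $\limsup\gamma_p<1$, then $-H$ has an Airy edge at $2-\sqrt{\gamma_p}$ with scale $(1-\sqrt{\gamma_p})^{4/3}$.*

Next, let $\varphi$ be the U-statistic of a fixed bounded symmetric kernel $h$ on $(\mathbb R^2)^m$ that treats the two coordinates alike. Put $\vartheta(\mu)=\int h\,d\mu^{\otimes m}$. We say that $\varphi$ is of *distance type* if $\vartheta\ge0$ on finitely supported laws and $\vartheta=0$ on product laws.

Hoeffding's $D$ and the Blum–Kiefer–Rosenblatt $R$ are of this type. If $F$ is the distribution function of $\mu$, they correspond to
$$\vartheta=\int(F-F_1F_2)^2\,dF\qquad\text{and}\qquad \vartheta=\int(F-F_1F_2)^2\,dF_1dF_2 .$$
So is $\tau^*$, by [8]. It corresponds to $\vartheta=\mathbb E[\mathsf s(Y_1,\dots,Y_4)\,\mathsf s(Y_1',\dots,Y_4')]$, where the $(Y_l,Y_l')$ are i.i.d. with law $\mu$. Here $\mathsf s=\mathbf 1_{13|24}-\mathbf 1_{12|34}$, and $13|24$ is the event that arguments 1 and 3 both lie strictly below, or both strictly above, arguments 2 and 4.

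Under ties, the variances $V_{ij}$ need not factorize. We therefore define weights $\omega_i>0$ and a matrix $H$ with zero diagonal by
$$\sum_{j\ne i}\omega_i^2V_{ij}\omega_j^2=1\quad(1\le i\le p),\qquad H_{ij}=\omega_i\omega_j\{\varphi(X_i,X_j)-\bar\varphi_{ij}\}.\tag{2.1}$$
If all $V_{ij}>0$ and $p\ge3$, the weights exist and are unique [24].

**Theorem 2.3 (Measures of distance type).** *Let $\varphi$ be of distance type. Suppose that $n^2\min_{i\ne j}V_{ij}\ge c>0$ with probability tending to one. Then the matrix $H$ in (2.1) has an Airy edge at $2+p^{-1}\operatorname{tr}H^3$ with scale $1$. In particular,*
$$p^{2/3}\big(\lambda_1(H)-2-p^{-1}\operatorname{tr}H^3\big)\ \xrightarrow{d}\ TW_1 .$$
*The same statement holds with $-H$ in place of $H$. For $D$, $R$ and $\tau^*$, the condition on $V_{ij}$ follows from Assumption 2.1.*

### 2.3 Independently shuffled rows

Given the multisets of values, the rows of the data matrix are independent uniform shuffles. This leads to the following model.

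Let $\pi_1,\dots,\pi_p$ be independent and uniform on $\mathfrak S_n$. Let $K_{ij}:\mathfrak S_n^2\to\mathbb R$ be deterministic kernels with mean zero such that
$$K_{ij}(x,x')=K_{ji}(x',x)=K_{ij}(x\sigma,x'\sigma),\qquad K_{ii}=0 .$$
We study the matrix
$$H=\big(K_{ij}(\pi_i,\pi_j)\big)_{i,j\le p}.$$
For data, $K_{ij}(x,x')$ is a multiple of $\varphi(\mathbf a_i\circ x,\mathbf a_j\circ x')-\bar\varphi_{ij}$, where $\mathbf a_i$ lists the values in row $i$.

For a transposition $\tau$, put $D_\tau F(x)=F(x\tau)-F(x)$. On a kernel, $D_\tau$ acts on the first argument. The norms below are those of $L^q(\mathfrak S_n)$ with the uniform law.

**Assumption 2.4 (Stability).** Let $k=\sqrt p\,K_{ij}$. For all fixed $q$ and $\varepsilon>0$, uniformly in $i\ne j$ and $\tau$,

- (a) $\|k(\mathrm{id},\cdot)\|_2\asymp1$;
- (b) $\|D_\tau k(\mathrm{id},\cdot)\|_q\lesssim p^\varepsilon n^{-1/2}$;
- (c) $\sum_{\tau'}\|D_\tau D_{\tau'}k(\mathrm{id},\cdot)\|_2^2\lesssim p^\varepsilon$, where the sum is over transpositions disjoint from $\tau$.

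**Example 2.5.** A U-statistic with a bounded kernel changes by $O(n^{-1})$ under a swap, and its second differences in (c) are $O(n^{-2})$. After standardization it is therefore stable whenever $nV_{ij}\gtrsim1$. The kernel may depend on the multisets, so linear rank statistics with bounded scores, such as Spearman's footrule, are included.

For continuous data, the symmetrized Chatterjee coefficient has variance of order $1/n$ [13]. It also changes by $O(n^{-1})$ under a swap. Its second differences vanish unless $\tau$ and $\tau'$ involve observations that are adjacent in one of the two orderings, which leaves $O(n)$ terms in (c). Hence it is stable. Measures of distance type are treated in Section 4.3.

To describe the edge, let $\mathcal H=\bigoplus_{i\le p}L^2(\mathfrak S_n)$, and let $P_i$ be the projection onto the $i$th summand. Let $K$ be the symmetric operator on $\mathcal H$ whose blocks have the kernels $K_{ij}$. We identify a vector $y\in\mathbb R^p$ with the operator $\sum y_iP_i$. Products of vectors are entrywise, and $\langle y\rangle=p^{-1}\sum y_i$. For $y-K$ positive definite, set
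$$B(y)=K+K(y-K)^{-1}K,\qquad f_i(y)=y_i+\operatorname{tr}P_iB(y),\qquad S_{ij}(y)=\|P_iB(y)P_j\|_F^2 .$$
The functions $f_i$ are convex. We define
$$\lambda_+=\inf_{y:\ y-K>0}\ \max_{i\le p}f_i(y).\tag{2.2}$$
The edge is called **regular** if the infimum is attained at some $y_*$ with $y_*-K\ge c$, for a constant $c>0$. We will see that $S(y_*)v=y_*^2v$ then has a positive solution $v$, unique up to a factor. Put
$$\sigma_+^3=\frac{\langle y_*^3v^3\rangle+p^{-1}\operatorname{tr}\,(vB(y_*))^3}{\langle v\rangle^3}.\tag{2.3}$$

**Theorem 2.6 (Stable dependency measures).** *Suppose that Assumption 2.4 holds and that the edge is regular. Then $\sigma_+\asymp1$, and $H$ has an Airy edge at $\lambda_+$ with scale $\sigma_+$.*

The next result verifies regularity in two general situations. The first includes every stable rank-based measure of continuous data. The second allows arbitrary ties, with the scaling (2.1).

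**Theorem 2.7 (Regularity).** *Suppose that Assumption 2.4 holds.*

1. *Let all $K_{ij}$, $i\ne j$, equal one kernel with variance $1/p$, and let $\nu$ run over the eigenvalues of $K$. Assume that $\limsup\gamma_p<1$, or that $\inf_{\varepsilon>0}\liminf_p p^{-1}\sum_{\nu\ge-\varepsilon}\nu^2>0$. Then the edge is regular. If $y>\max\nu$ solves $p^{-1}\sum\nu^2/(y-\nu)^2=1$, then*
$$\lambda_+=y+\frac1p\sum\frac{\nu^2}{y-\nu},\qquad\sigma_+^3=y^3\Big(1+\frac1p\sum\frac{\nu^3}{(y-\nu)^3}\Big).$$
2. *Let $\sum_j\mathbb EH_{ij}^2=1$ for all $i$. If $\|K\|$ is below a small constant, then the edge is regular. This is the case when $\gamma_p$ is below a small constant. If $\|K\|=o(p^{-1/3})$, for instance if $p=o(n^{3/5})$, then $H$ has an Airy edge at $2+p^{-1}\operatorname{tr}H^3$ with scale $1$.*

**Remark 2.8.** Neither hypothesis of Theorem 2.6 can simply be dropped. The unstable kernel $p^{-1/2}\operatorname{sgn}(x)\operatorname{sgn}(x')$ gives a rank-one matrix up to a shift. The negative of Spearman's $\rho$ is stable, but for $p>n$ the largest eigenvalue of $I-\mathcal R$ is the constant $1$. The regime $p/n\to\infty$ is not covered here.

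The applications are summarized below.

| Measure | Ties | Range | Centering |
|---|---|---|---|
| $\rho$, adjusted $\tau$ | yes | $p\lesssim n$ | $2+\sqrt{\gamma_p}$ |
| $D$, $R$, $\tau^*$, scaled by (2.1) | yes | $p\lesssim n$ | $2+p^{-1}\operatorname{tr}H^3$ |
| any stable rank-based measure | no | $\limsup p/n<1$ | Theorem 2.7(1) |
| any stable measure, scaled by (2.1) | yes | $p/n$ below a small constant | (2.2) |

## 3. Proof of Theorem 2.6

### Preliminaries

Put $\theta=p^{-1/3}$. Transposes are never conjugated, and $\mathbb E_j$ integrates out $\pi_j$. We write $U\prec V$, or $U=O_\prec(V)$, if $\mathbb P(|U|>p^\varepsilon V)\le p^{-C}$ for all fixed $\varepsilon,C>0$ and all large $p$, uniformly in the indices. Every moment of the variables to which we apply this notation is bounded by a power of $p$. Bounds with deterministic $V$ are therefore preserved by conditional expectations.

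We use four known facts.

**(F1)** Call an operator *invariant* if it commutes with the translations $F(x)\mapsto F(x\sigma)$. Examples are $K$, $P_i$ and $B(y)$. For $n\ge5$, every irreducible representation of $\mathfrak S_n$ other than the trivial and the sign representation has dimension at least $n-1$. Hence, on the complement of the constant and sign functions, the singular values of an invariant operator have multiplicity at least $n-1$.

**(F2)** For a Hilbert-valued function $F$ on $\mathfrak S_n$, let $|\nabla F|^2=n^{-1}\sum_\tau|D_\tau F|^2$. Then $\mathbb E|F-\mathbb EF|^2\le\frac12\mathbb E|\nabla F|^2$ by [12]. It follows that
$$\|F-\mathbb EF\|_q\le C_q\|\nabla F\|_q\qquad(q\ge2).$$
Indeed, as in [2], apply the first inequality to $|F|^{q/2}$ for centered $F$. This gives $\|F\|_q^q\le\|F\|_{q/2}^q+q^2\|F\|_q^{q-2}\|\nabla F\|_q^2$, and one inducts over $q=4,8,\dots$.

**(F3)** (Rudelson [23].) For independent random vectors $u_1,\dots,u_p$, the $L^q$ norm of $\|\sum u_iu_i^\top\|$ is at most
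$$2\Big\|\sum\mathbb Eu_iu_i^\top\Big\|+C_q\log p\,\big\|\max_i|u_i|^2\big\|_q .$$
The ambient dimension does not enter, because the vectors span at most $p$ dimensions.

**(F4)** (Bourgade and Huang [9, Theorem 1.12], for $\beta=1$.) Let $s(w)=\sum_{a\le p}(\mu_a-w)^{-1}+c_p$, with random real $\mu_a$ and a real constant $c_p$. For finitely many points $w_l$, let $\Phi=\prod_ls(w_l)$, and let $\Phi_l$ be this product without its $l$th factor. Suppose that, for every number of factors including zero,
$$\mathbb E\Big[\big(s'(w)+s(w)^2-w\big)\Phi+2\sum_l\Phi_l\sum_a\frac1{(\mu_a-w)(\mu_a-w_l)^2}\Big]\tag{3.1}$$
tends to zero, locally uniformly in $w,w_l\in\mathbb C\setminus\mathbb R$. Then the point process $\{\mu_a\}$ converges vaguely in distribution to Airy$_1$.

### 3.1 Consequences of stability

Let $Q^{ij}$ be the Gram matrix of the functions $D_\tau K_{ij}(x,\cdot)$, indexed by $\tau$. Changing $x$ only relabels its rows and columns. For commuting unitary involutions $U,U'$ we have
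$$4\langle(U-1)F,(U'-1)F\rangle=\|(U-1)(U'-1)F\|^2 .$$
We use this identity and (c) for the disjoint $\tau'$, and (b) for the remaining $O(n)$ transpositions. The absolute row sums of $Q^{ij}$ are then $O_\prec(1/p)$, so that
$$\|Q^{ij}\|\prec1/p.\tag{3.2}$$

The inner product of $D_\tau K_{ij}(\mathrm{id},\cdot)$ with the sign function is $-2$ times that of $K_{ij}(\mathrm{id},\cdot)$, for each $\tau$. By (3.2), the latter is $O_\prec(n^{-1}p^{-1/2})$. Thus $K$ has norm $o(1)$ on the span of the sign functions. Together with (F1) and (a), this gives $\|P_iKP_j\|\lesssim(np)^{-1/2}$ and $\|K\|\lesssim\sqrt{\gamma_p}$.

In particular, $\|KP_j\|^2\lesssim1/p$ and $\|KP_j\|_F\lesssim1$. Whenever $y-K\ge c$, it follows that
$$\|P_iLP_j\|\lesssim1/p,\qquad\|P_iLP_j\|_F^2\lesssim1/p\qquad\text{for }L\in\{K,B(y)\}.\tag{3.3}$$

Let $\delta_j(x)\in\mathcal H$ represent evaluation of the $j$th component at $x$. Put $\delta_j=\delta_j(\pi_j)$, and let $\Delta:\mathbb R^p\to\mathcal H$ map $e_j$ to $\delta_j$. Then
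$$H=\Delta^\top K\Delta,\qquad\mathbb E\,\delta_j\delta_j^\top=P_j .$$
Since $|P_iK\delta_j|^2\lesssim1/p$, (F3) and (3.3) give
$$\|P_iK\Delta\|\prec p^{-1/2},\qquad\|K\Delta\|\prec1.\tag{3.4}$$
Also, $H_{ij}\prec p^{-1/2}$ by (F2).

Fix $j$, and let $x$ be uniform and independent of $\pi=(\pi_1,\dots,\pi_p)$. We call $\psi(x)$ *admissible* if it is a sum of boundedly many vectors of the forms
$$L\Delta^\top K\delta_j(x),\qquad LK\delta_j(x),\qquad L\sqrt p\,P_iK\delta_j(x),$$
where each $L$ is a function of $\pi$ with $\|L\|\prec1$.

**Lemma 3.1.** *Let $\psi,\psi'$ be admissible, and let the operator $M$ be any function of $\pi$. Then*
$$|M\psi|\prec p^{-1/2}\|M\|_F,\qquad\psi^\top M\psi'-\mathbb E_x\psi^\top M\psi'\prec p^{-1}\|M\|_F,\qquad\|\mathbb E_x\psi'\psi^\top\|\prec p^{-1}.$$

*Proof.* Let $J_\psi(x)$ be the matrix with columns $n^{-1/2}D_\tau\psi(x)$. We claim that
$$\|J_\psi\|\prec p^{-1/2},\qquad\max_\tau|D_\tau\psi|\prec p^{-1/2}.$$
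It suffices to take $L=I$. For the second and third forms, $J_\psi^\top J_\psi$ equals $n^{-1}\sum_iQ^{ji}$ and $\gamma_pQ^{ji}$, respectively, and (3.2) applies. For the first form, the rows of $J_\psi$ are independent given $x$. They have second-moment matrices $Q^{ji}/n$ and, by (b), squared lengths $O_\prec(1/p)$. So (F3) applies.

By (b), the $L^q$ norm of $\max_\tau|D_\tau\psi|^2$ is at most of order $p^\varepsilon n^{2/q-1}\lesssim p^{\varepsilon+2/q-1}$. This proves the claim.

Now normalize $\|M\|_F=1$. We have $\mathbb E_x\psi=0$ and $|\nabla(M\psi)|=\|MJ_\psi\|_F\prec p^{-1/2}$, so (F2) gives the first bound. Next,
$$|\nabla(\psi^\top M\psi')|\le\|J_\psi\|\,|M\psi'|+\|J_{\psi'}\|\,|M^\top\psi|+\max_\tau|D_\tau\psi|\,\|MJ_{\psi'}\|_F\prec p^{-1},$$
which gives the second bound. The third follows from the first, with $M$ of rank one. ∎

Two observations will be used often. First, if the expressions in the lemma do not involve $\pi_j$, we may put $x=\pi_j$. Second, $M$ may be chosen as a maximizer, so bounds on moments with respect to $x$ hold simultaneously for all $M$.

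### 3.2 The deterministic equation

Write $g=1/y$, $B=B(y)$ and $S=S(y)$. The resolvent identity gives
$$B=K+KgB=K+BgK,\qquad(y-K)^{-1}=g+gBg,\qquad K(y-K)^{-1}=Bg,$$
and
$$f(y+d)=f(y)+(1-Sg^2)d+R,\qquad R_i=\operatorname{tr}\big[P_iBgd\,(y+d-K)^{-1}dgB\big].\tag{3.5}$$
If $c_1\le(y+d-K)^{-1}\le c_2$, then $c_1Sg^2d^2\le R\le c_2Sg^2d^2$ entrywise. In particular, $R\ge0$, which proves convexity.

**Lemma 3.2.** *Suppose that $y-K\ge c$ and $y_i\asymp y_1$ for all $i$. There are $r\asymp y_1^{-2}$ and vectors $v,\tilde v$ with entries of order one such that*
$$\tilde v=Sv,\qquad g^2\tilde v=rv,\qquad\langle v\tilde v\rangle=1 .$$
*The space $v^\perp=\{b:\langle vb\rangle=0\}$ is invariant under $Sg^2$. If $r\le1+c_0$ for a small constant $c_0$, then $1-Sg^2$ has an inverse on $v^\perp$ that is bounded in the maximum norm.*

*Proof.* For $b\in\mathbb R^p$ we have $[b,K]=(1-Kg)[b,B](1-gK)$. Taking Frobenius norms and using (a), we obtain
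$$\sum_{i,j}S_{ij}(b_i-b_j)^2\gtrsim p^{-1}\sum_{i,j}(b_i-b_j)^2.\tag{3.6}$$
Put $\hat g=y_1g$ and $F=\hat gS\hat g$. By (3.3) and (3.6), $F$ is irreducible, its entries are $O(1/p)$, and its row sums are of order one. Let $r_0\asymp1$ be its Perron eigenvalue and $u$ its Perron vector, with $\langle u^2\rangle=1$.

Since $u=Fu/r_0\lesssim1$, a positive proportion of the $u_i$ exceed $1/2$. We have $\sum F_{ij}u_j/u_i=r_0p$ and $(\log t)^2\le t+1/t$. Hence (3.6) with $b=\log u$ yields $\langle(\log u)^2\rangle\lesssim1$. Jensen's inequality then gives
$$r_0u_i\ge(F\mathbf 1)_i\exp\{(F\log u)_i/(F\mathbf 1)_i\}\gtrsim1 .$$

Finally,
$$(ub)^\top(r_0-F)(ub)=\tfrac12\sum F_{ij}u_iu_j(b_i-b_j)^2 .$$
So (3.6) shows that $F$ has a spectral gap of order one below $r_0$. Take $v\propto\hat gu$ and $r=r_0/y_1^2$. The inverse is bounded in the Euclidean norm. It is also bounded in the maximum norm, because $(1-Sg^2)^{-1}=1+Sg^2(1-Sg^2)^{-1}$ and $S_{ij}\lesssim1/p$. ∎

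With this notation, define
$$\alpha=r\langle gv\tilde v^2\rangle+r^2p^{-1}\operatorname{tr}(vB)^3=p^{-1}\operatorname{tr}\big[vBg\tilde v\,(y-K)^{-1}\tilde vgB\big].$$
The first expression shows that $\alpha\lesssim1$. The second shows that $\alpha\gtrsim1$ when $y\lesssim1$.

**Lemma 3.3.** *Let the edge be regular. For $E=\lambda_++\kappa$ with $\kappa\ge0$, there is a solution $y(E)\ge y_*$ of $f(y)=E\mathbf 1$, with $y(\lambda_+)=y_*$. It satisfies*
$$y_i(E)\asymp E,\qquad1-r\asymp\min(\sqrt\kappa,1),\qquad\max_i|y_i(E)-y_i(E')|\lesssim|E-E'|^{1/2}\ \text{ for }|E-E'|\le1 .$$

*Proof.* Testing (2.2) with $y=\|K\|+1$ shows that $c\le y_{*i}\le\lambda_+\lesssim1$. If $r\ne1$ at $y_*$, a small step in one of the directions $\pm\tilde v$ lowers every $f_i$, by (3.5). Thus $r=1$.

If $f_i(y_*)<\lambda_+$ for some $i$, choose $b\in v^\perp$ with $b_j<0$ for all $j\ne i$. A small step in the direction $(1-Sg^2)^{-1}b$ lowers the maximum, which is impossible. Hence $f(y_*)=\lambda_+\mathbf 1$.

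The map $y\mapsto(E-\operatorname{tr}P_iB(y))_i$ is increasing and bounded by $E$. Its iterates, started at $y_*+\kappa$, increase to a solution $y(E)\in[y_*+\kappa,E]$. This solution is monotone in $E$.

Expand (3.5) at $y(E)$ towards $y_*$, and average against $v$. With $d=y(E)-y_*\ge0$, we get
$$(1-r)\langle vd\rangle\ge\kappa\langle v\rangle+c\,r\langle vd^2\rangle .$$
For $\kappa\le1$ this gives $1-r\gtrsim\sqrt\kappa$. For $\kappa\ge1$ it gives $1-r\gtrsim1$, because $d\lesssim\kappa$.

Now let $0<E'-E\le1$ and $d=y(E')-y(E)\ge0$. Expanding at $y(E)$ gives
$$(E'-E)\langle v\rangle=(1-r)\langle vd\rangle+\langle vR\rangle .$$
Either $1-r\gtrsim1$ or $\langle vR\rangle\gtrsim\langle d^2\rangle$, so $\langle d\rangle\lesssim(E'-E)^{1/2}$. The bound $d\le E'-E+Sg^2d$ proves the Hölder estimate. Since $pS_{ij}$ and hence $r$ are Lipschitz functions of $y$, we also get $1-r\lesssim\sqrt\kappa$. ∎

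At $E=\lambda_+$ we have $\tilde v=y_*^2v$. Therefore $\sigma_+^3=\alpha/\langle v\rangle^3\asymp1$.

### 3.3 Resolvent identities and structure of the proof

Fix a base point $E\in[\lambda_+,p]$, and evaluate all deterministic quantities at $y(E)$. We consider $z=E+\zeta$ with $\zeta\prec\theta^2$ and $|\operatorname{Im}z|\asymp\theta^2$.

Let $G=(z-H)^{-1}$. Let $G^{(j)}$ be the resolvent of $H$ without row and column $j$, padded with zeros. A superscript $(j)$ always indicates that $G$ is replaced by $G^{(j)}$. Define
$$h_j=He_j,\quad q_j=e_j+G^{(j)}h_j,\quad\Gamma=K+K\Delta G\Delta^\top K,\quad\rho_j=\Gamma^{(j)}\delta_j=K\Delta q_j .$$
Schur's formula states that
$$G=G^{(j)}+G_{jj}q_jq_j^\top,\qquad\Gamma=\Gamma^{(j)}+G_{jj}\rho_j\rho_j^\top,\qquad1/G_{jj}=z-\rho_j^\top\delta_j.\tag{3.7}$$
The quantities to be controlled are
$$\xi_j=G_{jj}-g_j,\quad\Lambda=\max_j|\xi_j|,\quad\Theta(A)=\operatorname{tr}A(\Gamma-B),\quad m_j=\Theta(P_j),\quad t=\langle vm\rangle .$$

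Let $\mathcal A$ consist of the deterministic invariant operators $A$ with $\sum_{i,k}\|P_iAP_k\|\lesssim1$. Let $\mathcal X$ consist of the operators $b+pAB$, where $A\in\mathcal A$ and $b$ is a bounded deterministic vector. By (3.3), $XP_j\in\mathcal A$ for $X\in\mathcal X$. Put
$$Z_j(X)=(1-\mathbb E_j)\,\rho_j^\top X\delta_j,$$
$$\mathcal E_j(X)=G_{jj}\big(\rho_j^\top X\delta_j-\operatorname{tr}P_j\Gamma X\big)=G_{jj}Z_j(X)-G_{jj}^2\,\rho_j^\top XP_j\rho_j.\tag{3.8}$$

By (3.7), $\Gamma=K+K\sum_jG_{jj}\delta_j\rho_j^\top$. Multiplying by $1+Bg$ gives
$$\Gamma-B=\sum_jB\big(G_{jj}\delta_j\rho_j^\top-g_jP_j\Gamma\big).$$
From this and the last identity in (3.7), we obtain the exact equations
$$\Theta(A)=\sum_j\xi_j\big\{\operatorname{tr}P_jBAB+\Theta(ABP_j)\big\}+\sum_j\mathcal E_j(AB),\tag{3.9}$$
$$\xi_j=g_j\mathcal E_j(I)+g_j(m_j-\zeta)(g_j+\xi_j).\tag{3.10}$$

Finally, for the base point $\lambda_+$, write
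$$z=\lambda_++\sigma_+\theta^2w,\qquad\mu_a=\frac{\lambda_a(H)-\lambda_+}{\sigma_+\theta^2},\qquad s(w)=-\frac{\sigma_+\langle\xi\rangle}{\theta}.$$
Then $s$ has the form required in (F4). We prove three claims.

- **(i)** For $z=E+\mathrm i\theta^2$, we have $\Lambda\prec\theta$. If also $\kappa\ge p^\varepsilon\theta^2$ for a fixed $\varepsilon>0$, then $\langle\xi\rangle\prec\theta^{3/2}\min(\kappa,1)^{-1/4}$.
- **(ii)** The expression (3.1) is $O_\prec(p^{-1/160})$, uniformly for $w,w_l\prec1$ with $|\operatorname{Im}w|\asymp|\operatorname{Im}w_l|\asymp1$.
- **(iii)** $\lim_{L\to\infty}\limsup_{p\to\infty}\mathbb P(\mu_1>L)=0$.

Claim (ii) and (F4) give vague convergence to Airy$_1$. Claim (iii) upgrades this to joint convergence of the largest points, which is the assertion of Theorem 2.6.

### 3.4 Proof of claim (i)

Put
$$X_*=\tilde vg+vB\in\mathcal X,\qquad\mathcal P=(1-r)t-\alpha t^2+r\zeta\langle v\rangle .$$

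**Lemma 3.4.** *Let $\theta\le\beta\le p^{-1/30}$ be deterministic, and let $\Psi=\sqrt{\theta\beta}$. On the event $\Lambda\le\beta$, for $A\in\mathcal A$ and $X\in\mathcal X$,*
$$\|G\|_F+\|G^{(j)}\|_F\prec p\Psi,\quad|q_j|\prec\sqrt p\,\Psi,\quad Z_j(X)\prec\Psi,\quad\rho_j^\top A\rho_j\prec\Psi^2,\quad\Theta(A)\prec\beta.\tag{3.11}$$
*Suppose that $\Upsilon\ge\beta^2$ dominates $\sum_j\mathcal E_j(AB)$ and $\langle bg\,\mathcal E(I)\rangle$ for all $A\in\mathcal A$ and all bounded deterministic $b$. This is always true for $\Upsilon=\beta^2+\Psi$. Then, on the same event,*
$$\Lambda\lesssim|t|+O_\prec(\beta^2+\Psi),\qquad\langle\xi\rangle=rt\langle v\rangle+O_\prec(\Upsilon),\qquad\mathcal P=\langle\mathcal E(X_*)\rangle+O_\prec(\beta\Upsilon).\tag{3.12}$$

*Proof.* We have $\|G\|_F^2=|\operatorname{Im}\operatorname{tr}G|/|\operatorname{Im}z|$ and $|\operatorname{tr}G-\operatorname{tr}G^{(j)}|\le1/|\operatorname{Im}z|$. This gives the first bound in (3.11). Lemma 3.1 gives the second, and (3.4) then gives $|P_i\rho_j|\prec\Psi$ and the fourth.

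For the third bound, write
$$\rho_j^\top X\delta_j=\delta_j^\top KX\delta_j+h_j^\top G^{(j)}\Delta^\top KX\delta_j .$$
The first term is constant, by invariance. To treat the second, it suffices by linearity to take $X=I$, or $X=pAB$ with $A=P_iAP_k$. In the latter case,
$$\Delta^\top KX\delta_j(x)=\big(\sqrt p\,\Delta^\top KP_i\big)\,A\,\big(\sqrt p\,P_kB\delta_j(x)\big)$$
is admissible, by (3.3) and (3.4). So Lemma 3.1 applies. In particular, $\mathcal E_j(X)\prec\Psi$.

In (3.9), we have $\operatorname{tr}P_jBAB=O(1/p)$ and $pABP_j\in\mathcal A$. Any uniform bound $\Theta(A)\prec\beta'$ on $\mathcal A$ therefore improves to $\Theta(A)\prec\beta+\beta\beta'$. Starting from the crude bound $\beta'=p$, finitely many steps give $\Theta(A)\prec\beta$.

Equations (3.9) and (3.10) now yield
$$\langle b\xi\rangle=\langle bg^2m\rangle+O_\prec(\Upsilon),\qquad\Theta(A)=\sum_jg_j^2m_j\operatorname{tr}P_jBAB+O_\prec(\Upsilon).$$
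Taking $A=P_i$ shows that $(1-Sg^2)m\prec\Upsilon$. By Lemma 3.2,
$$m=t\tilde v+O_\prec(\Upsilon),\quad\langle b\xi\rangle=rt\langle bv\rangle+O_\prec(\Upsilon),\quad\Theta(A)=rt\operatorname{tr}vBAB+O_\prec(\Upsilon).\tag{3.13}$$
Together with (3.10), this proves the first two assertions of (3.12).

For the last one, take $A=v/p$ in (3.9) and substitute (3.10) into the term $\langle\tilde v\xi\rangle$. The result is the exact identity
$$(1-r)t+r\zeta\langle v\rangle-\big\langle\tilde vg(m-\zeta)\xi\big\rangle-\frac1p\sum_j\xi_j\Theta(vBP_j)=\langle\mathcal E(X_*)\rangle .$$
By (3.13), the two subtracted terms equal $rt^2\langle gv\tilde v^2\rangle$ and $r^2t^2p^{-1}\operatorname{tr}(vB)^3$, up to errors $O_\prec(\beta\Upsilon)$. Their sum is $\alpha t^2$. ∎

We also need an averaging lemma.

**Lemma 3.5.** *Let $\Psi$, $\epsilon_1$ and $\epsilon_2\lesssim\Psi$ be deterministic and at least $p^{-1}$. Suppose that $U=p^{-1}\sum_jY_j+O_\prec(\epsilon_1)$, where $\mathbb E_jY_j=0$ and $Y_j\prec\Psi$. Suppose also that $U-U^{(j)}\prec\epsilon_2$ for some $U^{(j)}$ that does not depend on $\pi_j$. Then $U\prec\epsilon_1+\sqrt{\Psi\epsilon_2}$.*

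*Proof.* Let $F(u)=\bar u|u|^{2q-2}$. Since $\mathbb EY_jF(U^{(j)})=0$,
$$\mathbb E|U|^{2q}=\mathbb E\,UF(U)\lesssim p^\varepsilon\Big\{\epsilon_1\mathbb E|U|^{2q-1}+\Psi\epsilon_2\,\mathbb E(|U|+\epsilon_2)^{2q-2}\Big\}+p^{-C}.$$
Hölder's inequality gives $\|U\|_{2q}\lesssim p^\varepsilon(\epsilon_1+\sqrt{\Psi\epsilon_2})$, for every $q$. ∎

Now let $z=E+\mathrm i\theta^2$. By Lemma 3.3, all quantities are Hölder continuous in $E$, with constants $O_\prec(p^C)$. A union bound over a grid therefore makes the estimates simultaneous in $E\in[\lambda_+,p]$.

We use the following deterministic observation. Let $\epsilon>0$ be small, and suppose that $|t(p)|\le\epsilon$ and
$$|t|\,|1-r-\alpha t|\le\epsilon^2+(1-r)\epsilon\quad\text{on }[E_0,p].\tag{3.14}$$
Then $|t|\lesssim\epsilon$ on $[E_0,p]$. Indeed, the value $|t|=3\epsilon$ is impossible where $1-r\ge C\epsilon$. By continuity, $|t|<3\epsilon$ on the interval where $\kappa\ge C'\epsilon^2$. On the rest, $1-r\lesssim\epsilon$ and $\alpha\gtrsim1$, so (3.14) gives the bound directly.

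*Step 1: a weak bound.* Since $\|H\|\le\|H\|_F\prec\sqrt p$, at $E=p$ we have $\Lambda\prec1/p$ and $t\prec\theta$. Take $\beta=p^{-1/20}$, and let $[E_0,p]$ be the largest interval on which $\Lambda\le\beta$. On it, (3.12) gives $\mathcal P\prec\beta^3$. Hence (3.14) gives $t\prec\beta^{3/2}$, and so $\Lambda\prec\beta^{3/2}$. By continuity, $E_0=\lambda_+$ outside an event of probability $O(p^{-C})$, for any $C$.

*Step 2: iteration.* Suppose that $\Lambda\prec\beta$ for all $E$. By (3.8) and (3.12),
$$\mathcal P=\langle gZ(X_*)\rangle+O_\prec(\beta\Psi+\beta^3).$$
By (3.7) and (3.11), $t-t^{(j)}\prec\Psi^2$. Hence $\mathcal P-\mathcal P^{(j)}\prec(1-r+\beta)\Psi^2$, and Lemma 3.5 yields
$$\mathcal P\prec\beta\Psi+\beta^3+(1-r)^{1/2}\Psi^{3/2}.\tag{3.15}$$
The last term is at most $(1-r)\Psi+\Psi^2$. So (3.14) and (3.12) improve the bound to
$$\Lambda\prec\beta^{3/4}\theta^{1/4}+\beta^{3/2}.$$
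For each $\varepsilon>0$, finitely many iterations reach $p^\varepsilon\theta$. Thus $\Lambda\prec\theta$.

*Step 3: whenever $\Lambda\prec\theta$, one may take $\Upsilon=\theta^{3/2}$.* For $i\ne k$, Lemma 3.1 gives
$$G_{ii}-G^{(k)}_{ii}=G_{kk}\big(e_i^\top G^{(k)}h_k\big)^2\prec p^{-1}|G^{(k)}e_i|^2\lesssim\theta\,|\operatorname{Im}G^{(k)}_{ii}|.$$
Since $\operatorname{Im}G_{ii}\prec\theta$, this implies $G_{ii}-G_{ii}^{(k)}\prec\theta^2$. Also, $\Theta(A)-\Theta^{(k)}(A)\prec\theta^2$.

Express $\sum_j\mathcal E_j(AB)$ and $\langle bg\,\mathcal E(I)\rangle$ in terms of $\xi$ and $\Theta$ by (3.9) and (3.10). Passing to the $k$th minor and omitting the $k$th summand changes them by $O_\prec(\theta^2)$. By (3.8), each is an average of centered terms of size $O_\prec(\theta)$, up to an error $O_\prec(\theta^2)$. Lemma 3.5 gives the bound $\theta^{3/2}$.

Finally, let $\kappa\ge p^\varepsilon\theta^2$. Then $1-r\gtrsim p^{\varepsilon/2}\theta$, while $t\prec\theta$. So (3.15) with $\beta=\theta$ gives $t\prec\theta^{3/2}(1-r)^{-1/2}$. Claim (i) now follows from (3.12) and Lemma 3.3. ∎

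### 3.5 Proof of claim (ii)

The base point is now $\lambda_+$. Thus $r=1$, $g\asymp1$ and $g^2\tilde v=v$. We write $X=X_*$. We call the set of $z$ with $z-\lambda_+\prec\theta^2$ and $|\operatorname{Im}z|\asymp\theta^2$ the *window*.

Let $z_*=\lambda_++\mathrm i\theta^2$. In the window, the spectral theorem gives $G_{jj}(z)-G_{jj}(z_*)\prec|\operatorname{Im}G_{jj}(z_*)|$. So $\Lambda\prec\theta$, and Lemma 3.4 holds with $\beta=\Psi=\theta$ and $\Upsilon=\theta^{3/2}$. In particular,
$$\|G\|_F\prec p^{2/3},\quad|q_k|\prec p^{1/6},\quad\|G-G^{(k)}\|_F\prec p^{1/3},\quad\Phi\prec1,\quad\Phi-\Phi^{(k)}\prec\theta.\tag{3.16}$$

For $A\in\mathcal A$, put
$$W(A)=\Delta^\top KAK\Delta,\qquad\chi(A)=\operatorname{tr}(vBAB)/\langle v\rangle .$$
By (3.4), $\|W(A)\|\prec1/p$. Fix $j$, and let $h(x)=\Delta^\top K\delta_j(x)$ and $\ell(x)=\Delta^\top KX\delta_j(x)$. For symmetric matrices $M,M'$, define
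$$\mathcal C_j(M,M')=\operatorname{Cov}_x\big(\ell^\top Mh,\ h^\top M'h\big),\qquad\mathcal T_j(M,M')=\operatorname{tr}\big[MW(XP_j)M'W(P_j)\big].$$
Both bilinear forms are $O_\prec(p^{-2})\|M\|_F\|M'\|_F$, simultaneously in $M$ and $M'$. If $(h,\ell)$ were Gaussian, we would have $\mathcal C_j=2\mathcal T_j$.

In the next two lemmas, $G=G(z)$ and $G'=G(z')$, with $z$ and $z'$ in the window.

**Lemma 3.6.** $\ \mathbb E[\Phi\,\mathcal T_j(G,G')]=p^{-2}\chi(P_j)\chi(XP_j)\,\mathbb E[\Phi\operatorname{tr}GG']+O_\prec(\theta^{5/2})$.

*Proof.* Let $W$ be $I$ or $pW(A')$ with $A'\in\mathcal A$. Put $Y=GWG'$ and $\mathcal L(V)=\mathbb E[\Phi\operatorname{tr}YV]$. The matrix $Y^{(k)}=G^{(k)}WG'^{(k)}$ does not depend on $\pi_k$, and $Y-Y^{(k)}$ has trace norm $O_\prec(p)$. We write $\approx$ for equality up to $O_\prec(p^{7/6})$.

By (3.7) and (3.16),
$$Y_{kk}=G_{kk}G'_{kk}\,q_k^\top Wq_k'=g_k^2\,h_k^\top Y^{(k)}h_k+O_\prec(p^{1/6}).$$
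Multiply by $\Phi$, replace $\Phi$ by $\Phi^{(k)}$, and integrate out $\pi_k$. This turns $h_kh_k^\top$ into $W(P_k)$. Then restore $\Phi$ and $Y$. Each replacement costs $O_\prec(1)$. Summing over $k$ gives
$$\mathcal L(\operatorname{diag}b)\approx\mathcal L\big(W(g^2b)\big)\qquad\text{for bounded }b.\tag{3.17}$$

Next, let $A\in\mathcal A$, $X'=pAB$ and $\ell_k=\Delta^\top KX'\delta_k$. Substituting $K=B-BgK$ for the last $K$ in $W(A)$ gives
$$p\operatorname{tr}YW(A)=\sum_k\Big\{e_k^\top Y\ell_k-g_k\operatorname{tr}YW(X'P_k)\Big\}.$$
Let $\hat A_k=p\operatorname{tr}P_kBAB$. By (3.8) and (3.11),
$$q_k'^\top\ell_k=\rho_k'^\top X'\delta_k=\hat A_k+O_\prec(\theta).$$
Moreover, $|G'^{(k)}\ell_k|\prec p^{1/6}$ by Lemma 3.1. Thus (3.7) gives
$$e_k^\top Y\ell_k=g_k\,h_k^\top Y^{(k)}\ell_k+\hat A_kY_{kk}+O_\prec(p^{1/6}).$$
Integrating out $\pi_k$ as before, the first term cancels $g_k\operatorname{tr}YW(X'P_k)$. Therefore
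$$\mathcal L(pW(A))\approx\mathcal L(\operatorname{diag}\hat A).\tag{3.18}$$

For $A=g^2b/p$ we have $\hat A=Sg^2b$. So (3.17) and (3.18) show that $\mathcal L(\operatorname{diag}((1-Sg^2)b))\approx0$. By Lemma 3.2, it follows that $\mathcal L(\operatorname{diag}b)\approx0$ for every bounded $b\in v^\perp$.

Since $\hat A-\chi(A)\mathbf 1\in v^\perp$, we conclude that $\mathcal L(pW(A))\approx\chi(A)\mathcal L(I)$. Apply this once to remove $W(P_j)$. Apply it again, with $W=I$ and $z,z'$ exchanged, to remove $W(XP_j)$. As $p^{-2}p^{7/6}=\theta^{5/2}$, the lemma follows. ∎

**Lemma 3.7.** $\ \mathbb E\big[\Phi\,(\mathcal C_j-2\mathcal T_j)(G,G')\big]\prec\theta^2p^{-1/160}$.

*Proof.* *Step 1: removing the distant eigenvalues.* Let $G_0=G(\lambda_++p^{1/20}\theta^2+\mathrm i\theta^2)$. Claim (i) gives $\|G_0\|_F\prec p^{2/3-1/160}$. We may therefore replace $G$ and $G'$ by
$$N=G-G_0,\qquad N'=G'-G_0 .$$
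The matrix bounds in (3.16) also hold for $G_0$. Moreover, $(G_0)_{kk}=g_k+O_\prec(\theta p^{1/20})$, by claim (i) and Lemma 3.3.

Write $N=\sum_a\nu_au_au_a^\top$, where the $u_a$ are orthonormal eigenvectors of $H$. Then $|\nu_a|\lesssim p^{1/10}\theta^2|z-\lambda_a|^{-2}$. Comparison with $\operatorname{Im}G_{kk}$ gives
$$\sum_a|\nu_a|u_a(k)^2\prec p^{1/10}\theta,\qquad\sum_a|\nu_a|\prec p^{1/10}p^{2/3}.\tag{3.19}$$
The same bounds hold for the eigenvalues $\nu_a'$ of $N'$.

*Step 2: the cumulant tensor.* Since $K=B-KgB$, we have
$$h=\tilde h-p^{-1}\sum_kg_k\psi_k,\qquad\tilde h=\Delta^\top B\delta_j(x),\qquad\psi_k=p\,\Delta^\top KP_kB\delta_j(x).$$
The vectors $\tilde h$ and $\psi_k$ are admissible. Let $\mathcal K$ be $p^2$ times the fourth cumulant tensor of $(\ell,\tilde h,h,h)$ with respect to $x$. Let $\mathcal K_k$ be the same tensor with $\psi_k$ in place of $\tilde h$. Inserting $N$ into the first two slots and $N'$ into the last two, we have
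$$p^2(\mathcal C_j-2\mathcal T_j)(N,N')=\mathcal K(N;N')-p^{-1}\sum_kg_k\mathcal K_k(N;N').\tag{3.20}$$

A fourth cumulant is a covariance of two bilinear forms, minus two products of second moments. By Lemma 3.1, inserting $M$ and $M'$ into *any* two complementary pairs of slots of $\mathcal K$ or $\mathcal K_k$ therefore gives
$$O_\prec(1)\,\|M\|_F\|M'\|_F,\qquad\text{simultaneously in }M,M'.\tag{3.21}$$

*Step 3: passing to minors.* We have $\mathcal K(N;N')=\sum_k\mathcal K(Ne_k,e_k;N')$ and $|Ne_k|\prec p^{1/6}$. By (3.7), in Frobenius norm,
$$N'-N'^{(k)}=y_k\big\{(N'e_k)(G'e_k)^\top+(G_0e_k)(N'e_k)^\top\big\}+O_\prec(p^{1/20}).$$
The error term contributes $O_\prec(p^{73/60})$ to the sum over $k$. The tensor is symmetric in its last two slots, and $|(G'+G_0)e_k|\prec p^{1/6}$. Hence the main term contributes at most $O_\prec(p^{1/6})$ times
$$\sum_k\sum_{a,b}|\nu_a\nu_b'|\,|u_a(k)u_b(k)|\,\big|\mathcal K(u_a,e_k,u_b,\cdot)\big|.$$
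By (3.21), $\sum_k|\mathcal K(u_a,e_k,u_b,\cdot)|^2\prec1$. The Cauchy–Schwarz inequality and (3.19) then bound the last display by
$$O_\prec\big(p^{1/10}\theta\cdot\sqrt p\cdot p^{1/10}p^{2/3}\big)=O_\prec\big(p^{5/6+1/5}\big).$$
So we may replace $N'$ by $N'^{(k)}$, at a total cost of $O_\prec(p^{73/60})$.

Next, (3.7), (3.16) and (3.21) give
$$Ne_k=g_kN^{(k)}h_k+O_\prec(p^{-7/60}),\qquad\sum_k\big|\mathcal K(\cdot,e_k;N'^{(k)})\big|\prec p^{4/3}.$$
Thus we may also replace $Ne_k$ by $g_kN^{(k)}h_k$, and $\Phi$ by $\Phi^{(k)}$. We obtain
$$\mathbb E[\Phi\,\mathcal K(N;N')]=\sum_kg_k\,\mathbb E\big[\Phi^{(k)}\mathcal K(N^{(k)}h_k,e_k;N'^{(k)})\big]+O_\prec(p^{73/60}).$$

*Step 4: cancellation.* In the $k$th term, $\pi_k$ enters only through $h_k$ and the coordinate $\tilde h(x)_k=\delta_k^\top B\delta_j(x)$. Away from coordinate $k$, we have $\mathbb E_k[h_k\,\tilde h(x)_k]=\psi_k(x)/p$. The term therefore equals
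$$p^{-1}g_k\,\mathbb E\big[\Phi^{(k)}\mathcal K_k(N^{(k)};N'^{(k)})\big].$$
Restoring $\Phi$, $N$ and $N'$ costs $O_\prec(p)$ in total. The resulting sum cancels the second term in (3.20). Since $p^{-2}p^{73/60}=\theta^2p^{-7/60}$, the lemma follows. ∎

We can now derive the loop equations. Let $\hat g_j=(z-\operatorname{tr}P_j\Gamma^{(j)})^{-1}$, which does not depend on $\pi_j$. Let $G_l$ be the resolvent at the point corresponding to $w_l$. By (3.7),
$$G_{jj}=\hat g_j+g_j^2Z_j(I)+O_\prec(\theta^2),\qquad\hat g_j=g_j+O_\prec(\theta),$$
$$\Phi-\Phi^{(j)}=-\sigma_+\theta^2g_j\sum_l\Phi_l^{(j)}\,h_j^\top\big(G_l^{(j)}\big)^2h_j+O_\prec(\theta^2).$$
Since $|P_iK\delta_j|\lesssim p^{-1/2}$, we also have
$$\mathbb E_j\,\rho_j^\top XP_j\rho_j=\mathcal T_j(G^{(j)},G^{(j)})+O_\prec(\theta^{5/2}).$$

Insert these expansions into (3.8), and use $\mathbb E[\hat g_jZ_j(X)\Phi^{(j)}]=0$. Then integrate out $\pi_j$, and remove the superscripts by (3.16). This gives
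$$\mathbb E[\mathcal E_j(X)\Phi]=g_j^2\,\mathbb E\Big[\Phi\,(\mathcal C_j-\mathcal T_j)(G,G)-\sigma_+\theta^2\sum_l\Phi_l\,\mathcal C_j(G,G_l^2)\Big]+O_\prec(\theta^{5/2}).$$

We apply Lemmas 3.6 and 3.7. For the terms with $G_l^2$, we first differentiate them in $z'$, by Cauchy's formula on a circle of radius of order $\theta^2$. Since $\chi(P_j)=\tilde v_j/\langle v\rangle$,
$$\frac1p\sum_jg_j^2\chi(P_j)\chi(XP_j)=\frac{\chi(Xv/p)}{\langle v\rangle}=\frac\alpha{\langle v\rangle^2}.$$
Averaging over $j$ and using (3.12), we obtain
$$\mathbb E[\mathcal P\Phi]=\frac{\alpha}{\langle v\rangle^2p^2}\,\mathbb E\Big[\Phi\operatorname{tr}G^2-2\sigma_+\theta^2\sum_l\Phi_l\operatorname{tr}GG_l^2\Big]+O_\prec(\theta^2p^{-1/160}).$$

It remains to change variables. By (3.12) and $\sigma_+^3=\alpha/\langle v\rangle^3$,
$$\mathcal P=\frac{\alpha\theta^2}{\langle v\rangle^2\sigma_+^2}\big(w-s(w)^2\big)+O_\prec(\theta^{5/2}).$$
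Moreover,
$$\frac{\operatorname{tr}G^2}{p^2}=\frac{\theta^2}{\sigma_+^2}\,s'(w),\qquad-\frac{\sigma_+\theta^2\operatorname{tr}GG_l^2}{p^2}=\frac{\theta^2}{\sigma_+^2}\sum_a\frac1{(\mu_a-w)(\mu_a-w_l)^2}.$$
Dividing by $\alpha\theta^2/(\langle v\rangle\sigma_+)^2$ proves claim (ii). ∎

### 3.6 Proof of claim (iii)

An eigenvalue within distance $\theta^2$ of $E$ forces $|\operatorname{Im}\langle\xi\rangle|\ge\theta/2$ at $z=E+\mathrm i\theta^2$. Claim (i) and the bound $\|H\|\prec\sqrt p$ therefore give $\mathbb P(\mu_1>p^\varepsilon)\to0$ for every $\varepsilon>0$. By a diagonal argument, there is a sequence $L_p=p^{o(1)}$ with $\mathbb P(\mu_1>L_p)\to0$.

Let $w=x+\mathrm i$ with $1\le x\le L_p+1$, and put $s=s(w)$ and $U=s^2-w$. The variable $U\bar U^2$ is a polynomial in $s(w)$ and $s(\bar w)$, with coefficients $O_\prec(1)$. Hence claim (ii) applies to it by linearity. Both $|s'(w)|$ and $\sum_a|\mu_a-w|^{-3}$ are at most $\operatorname{Im}s$, so
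$$\mathbb E|U|^4\lesssim1+\mathbb E\big[\operatorname{Im}s\,\big(|U|^3+|s||U|^2\big)\big].$$

The distance from $s$ to $\{\pm\sqrt w\}$ is at most $|U|/\sqrt x$. Thus
$$\operatorname{Im}s\lesssim\frac{1+|U|}{\sqrt x},\qquad|s|\lesssim\sqrt x+\frac{|U|}{\sqrt x}.$$
It follows that $\mathbb E|U|^4\lesssim x^{-1/2}\mathbb E|U|^4+\mathbb E(1+|U|)^3$. For $x$ above a constant, this gives $\mathbb E|U|^4\lesssim1$, and hence $\mathbb E(\operatorname{Im}s)^4\lesssim x^{-2}$.

A point $\mu_a\in[x-1,x+1]$ forces $\operatorname{Im}s\ge1/2$. Summing over integers $x$ gives $\mathbb P(L<\mu_1\le L_p)\lesssim1/L$. This proves claim (iii), and with it Theorem 2.6. ∎

## 4. Proofs of Theorems 2.7, 2.2 and 2.3

The following lemma locates the edge when the rows are nearly homogeneous.

**Lemma 4.1.** *Under Assumption 2.4, let $y\lesssim1$ be a scalar with $y-K\ge c$, and let $B=B(y)$. Suppose that, uniformly in $i$,*
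$$\operatorname{tr}P_iB=p^{-1}\operatorname{tr}B+O(\epsilon),\qquad\operatorname{tr}P_iB^2=y^2+O(\epsilon),$$
*where $\epsilon$ is below a small constant. Then the edge is regular, and*
$$\lambda_+=y+p^{-1}\operatorname{tr}B+O(\epsilon^2),\qquad\sigma_+^3=y^3+p^{-1}\operatorname{tr}B^3+O(\epsilon).$$

*Proof.* The row sums of $Sg^2$ are $1+O(\epsilon)$. By Lemma 3.2, $r=1+O(\epsilon)$ and $v/\langle v\rangle=1+O(\epsilon)$. Hence
$$\bar E:=\langle vf(y)\rangle/\langle v\rangle=y+p^{-1}\operatorname{tr}B+O(\epsilon^2).$$
The equation $(1-Sg^2)d=\bar E\mathbf 1-f(y)$ has a solution $d=O(\epsilon)$. By (3.5), it satisfies $f(y+d)=\bar E+O(\epsilon^2)$.

Among the minimizers of $\max_if_i(y+d)$ over the cube $\max_i|d_i|\le c/2$, choose one that maximizes $\sum d_i$. Averaging (3.5) against $v$ gives
$$\bar E+O(\epsilon^2)\ge\max_if_i(y+d)\ge\bar E-O(\epsilon)\langle d^2\rangle^{1/2}+c'\langle d^2\rangle .$$
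Thus $\langle d^2\rangle\lesssim\epsilon^2$, and the minimum equals $\bar E+O(\epsilon^2)$. By (3.5) again,
$$d_i=f_i(y+d)-\bar E+O(\epsilon)\le C\epsilon .$$

Increasing $d_i$ does not increase any $f_j$ with $j\ne i$. By our choice of $d$, every $f_i$ therefore attains the maximum, and so $|d_i|\lesssim\epsilon$. The minimizer is interior, hence global by convexity.

Finally, $B(y+d)=B+O(\epsilon)$ in norm, and $v/\langle v\rangle=1+O(\epsilon)$ also at $y+d$. As $\|B\|_F^2\lesssim p$, the formula for $\sigma_+$ follows from (2.3). ∎

### 4.1 Proof of Theorem 2.7

*Part 1.* By symmetry, $\operatorname{tr}P_iB$ and $\operatorname{tr}P_iB^2$ do not depend on $i$. Also, $B=yK(y-K)^{-1}$. Let $\nu_1$ be the largest eigenvalue of $K$, which is positive because $\operatorname{tr}K=0$. The function
$$F(u)=p^{-1}\sum\nu^2/(u-\nu)^2$$
decreases on $(\nu_1,\infty)$, and $F(\nu_1+1)<1$. So $y\lesssim1$. By Lemma 4.1 with $\epsilon=0$, it suffices to show that $y-\nu_1\gtrsim1$.

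Fix a small $\varepsilon>0$. Recall from Section 3.1 that eigenvalues of $K$ that stay away from zero have multiplicity at least $n-1$. If $\nu_1\ge\varepsilon^2$, then
$$1=F(y)\ge\frac{(n-1)\varepsilon^4}{p\,(y-\nu_1)^2},$$
and we are done.

If $\nu_1<\varepsilon^2$, it suffices to show that $F(2\varepsilon^2)>1$. This holds if $p^{-1}\sum_{\nu\ge-\varepsilon}\nu^2\ge10\varepsilon^2$, which covers the second hypothesis. Otherwise some eigenvalue lies below $-\varepsilon$. Then $F(2\varepsilon^2)\ge\frac{n-1}p(1+2\varepsilon)^{-2}$, which exceeds one under the first hypothesis.

*Part 2.* Here $\operatorname{tr}P_iK^2=1$. So Lemma 4.1 applies with $y=1$ and $\epsilon=\|K\|\lesssim\sqrt{\gamma_p}$. It gives regularity, together with
$$\lambda_+=2+p^{-1}\operatorname{tr}K^3+O(\|K\|^2),\qquad\sigma_+=1+O(\|K\|).$$
Since $\mathbb E\operatorname{tr}H^3=\operatorname{tr}K^3$, it remains to show that $\operatorname{Var}\operatorname{tr}H^3\prec1$.

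By invariance, the conditional expectation of $H_{ij}H_{jk}H_{ki}$ given $\pi_i$ is constant. Hence triangles that share at most one vertex are uncorrelated. The variable $\mathbb E_k[H_{ik}H_{kj}]$ has $L^2$ norm $\|P_iKP_kKP_j\|_F\lesssim p^{-3/2}$. So each of the $O(p^4)$ pairs of triangles with one common edge contributes $O_\prec(p^{-4})$. Each of the $O(p^3)$ variances is $O_\prec(p^{-3})$. ∎

### 4.2 Proof of Theorem 2.2

We condition on the multisets of values. Theorem 2.6 holds along every deterministic sequence that satisfies its hypotheses. It is therefore enough to verify them, with uniform constants, on an event whose probability tends to one.

By Assumption 2.1 and the Dvoretzky–Kiefer–Wolfowitz inequality, we may assume that all atoms of all empirical marginals $\mu_i$ have mass at most $1-\eta$, for a constant $\eta>0$. Then $D_{ii}=1-\sum_a\mu_i(\{a\})^3\ge\eta$.

Let $A_i$ be the antisymmetric matrix with entries $\operatorname{sign}(X_{is}-X_{it})$. Its row means are $u_{is}=(2Q_{is}-n-1)/n$, and $|u_i|^2=nD_{ii}/3$. Write
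$$A_i=u_i\mathbf 1^\top-\mathbf 1u_i^\top+A_i^\circ .$$
This decomposition is orthogonal, and the second part lies in the irreducible representation $\Lambda^2(\mathbf 1^\perp)$, of dimension $\binom{n-1}2$. Consequently,
$$\frac{3(n-1)}{2n}T_{ij}=\mathcal R_{ij}+\frac{3\operatorname{tr}(A_i^{\circ\top}A_j^\circ)}{2n^2\sqrt{D_{ii}D_{jj}}}.$$
By Schur orthogonality, the two terms have variances $1/(n-1)$ and $O(n^{-2})$.

Multiply this identity by $\sqrt{(n-1)/p}$. The resulting kernels are stable by Example 2.5. Their operator is $K=K_1\oplus K_2$, acting on different isotypic components. Spearman's matrix corresponds to $K_2=0$. In both cases, $\operatorname{tr}P_iK_2^2=O(1/n)$ and $\|K_2\|\to0$.

The map that sends $u\in\mathbf 1^\perp$ to the function $x\mapsto\sqrt{n-1}\,u^\top(u_i\circ x)/|u_i|$ is an isometry. These isometries identify the nonzero part of $K_1$ with
$$(p(n-1))^{-1/2}\,(\mathbf 1\mathbf 1^\top-I_p)\otimes I_{n-1},$$
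whatever the ties are. Hence, for a fixed function $F$ that is bounded and Lipschitz near the spectrum,
$$\operatorname{tr}P_iK^2F(K)=F(\sqrt{\gamma_p})+O(1/p).$$

Take $y=1+\sqrt{\gamma_p}$. Up to errors $O(1/p)$,
$$\operatorname{tr}P_iB=1,\qquad\operatorname{tr}P_iB^2=y^2,\qquad p^{-1}\operatorname{tr}B^3=\sqrt{\gamma_p}\,y^3 .$$
Lemma 4.1 gives $\lambda_+=2+\sqrt{\gamma_p}+O(1/p)$ and $\sigma_+^3=y^4+O(1/p)$. Factors of the form $1+O(1/n)$ in the normalization are negligible on the scale $p^{-2/3}$, so part 1 follows from Theorem 2.6. For part 2, apply the same argument to $-K$, with $y=1-\sqrt{\gamma_p}$. ∎

### 4.3 Proof of Theorem 2.3

We again condition on the multisets. Fix $i\ne j$, let $\mathbf a$ and $\mathbf b$ list the values in the two rows, and put
$$F(\pi)=n\{\varphi(\mathbf a,\mathbf b\circ\pi)-\bar\varphi_{ij}\}.$$

*Step 1: stability.* Only a proportion $O(n^{-2})$ of the $m$-subsets meets both of two disjoint transpositions. So $|D_\tau D_{\tau'}F|\lesssim1/n$, which gives (c).

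Let $\mu=\mu_i\otimes\mu_j$ and $h_1(\cdot)=\int h(\cdot,\dots)\,d\mu^{\otimes(m-1)}$. The law $\mu$ minimizes $\vartheta$ among the laws on its finite support, and it charges every point of that support. Therefore $h_1$ is constant there.

Sampling boundedly many points with or without replacement differs by $O(1/n)$ in total variation. For $\tau=(s\,t)$, we thus get
$$\begin{aligned}\mathbb E[D_\tau F\mid\pi(s),\pi(t)]&=m\big\{h_1(a_s,b_{\pi(t)})+h_1(a_t,b_{\pi(s)})-h_1(a_s,b_{\pi(s)})-h_1(a_t,b_{\pi(t)})\big\}+O(1/n)\\&=O(1/n).\end{aligned}\tag{4.1}$$
Apply (F2) to $D_\tau F$, as a function of the other $n-2$ values of $\pi$. This gives $\|D_\tau F\|_q\lesssim n^{-1/2}$, which is (b). A second use of (F2) gives $n^2V_{ij}\lesssim1$. With the hypothesis of the theorem, $n^2V_{ij}\asymp1$.

*Step 2: the weights.* Put $u_i=\sqrt p\,\omega_i^2/n$ and $U=\sum u_i$. By (2.1), $u_i(U-u_i)\asymp p$.

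Suppose that $u_1>U/2$. Then $u_j\asymp p/U$ for $j\ne1$, so $u_1(U-u_1)\asymp p^2$, which is impossible for large $p$. Hence all $u_i\le U/2$, and it follows that all $u_i\asymp1$. Thus $\sqrt p\,K_{ij}(\mathrm{id},\cdot)$ equals $F$ times a factor of order one, and Assumption 2.4 holds.

*Step 3: the norm of $K$.* The function $F$ is a sum of terms that each depend on $m$ values of $\pi$. Its Fourier expansion therefore involves only partitions with first row at least $n-m$. Apart from $(n)$ and $(n-1,1)$, these have dimension $\gtrsim n^2$, by the hook length formula.

By (4.1),
$$\mathbb E[F\mid\pi(t)=l]-\mathbb E[F\mid\pi(s)=l]=O(1/n).$$
Averaging over $t$ shows that $F_{sl}:=\mathbb E[F\mid\pi(s)=l]=O(1/n)$. The component of $F$ of type $(n-1,1)$ is $\frac{n-1}n\sum_sF_{s,\pi(s)}$, and so it has variance $O(1/n)$.

The multiplicity argument of (F1), applied to each component, now gives $\|P_iKP_j\|\lesssim1/(n\sqrt p)$. Hence $\|K\|\lesssim\sqrt p/n\lesssim p^{-1/2}$. Theorem 2.7(2) applies to both $H$ and $-H$.

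*Step 4: the variances of $D$, $R$ and $\tau^*$.* As in Section 4.2, we may assume that all empirical atoms have mass at most $1-\eta$. Let $F_i$ be the distribution function of $\mu_i$. There is a threshold $t_i$ with $\beta_i:=F_i(t_i)\in[\eta/2,1-\eta/2]$. Put
$$\psi_i=\mathbf 1_{(-\infty,t_i]}-\beta_i,\qquad\mu_\epsilon=(1+\epsilon\,\psi_i\otimes\psi_j)\,\mu .$$

The $2\times2$ table that the two thresholds cut from the shuffled data is the table of $\mu_\epsilon$, for a unique random $\epsilon$. This $\epsilon$ is an affine function of a hypergeometric variable. Thus $\sqrt n\,\epsilon$ is centered, has bounded moments, and is asymptotically normal with variance of order one.

The conditional expectation $\mathbb E[\varphi\mid\epsilon]$ is a polynomial in $\epsilon$ of degree at most $m$. On the range of $\epsilon$, it differs from the polynomial $\vartheta(\mu_\epsilon)$ by $O(1/n)$. That range is a fine grid in an interval of length of order one, so the coefficients also differ by $O(1/n)$.

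Write $\vartheta(\mu_\epsilon)=c_{ij}\epsilon^2+O(\epsilon^3)$. If $c_{ij}\gtrsim1$, it follows that
$$V_{ij}\ge\operatorname{Var}\mathbb E[\varphi\mid\epsilon]\gtrsim n^{-2}.$$

For $D$ and $R$, we have $c_{ij}=c_ic_j$, where
$$c_i=\int\Big(\int_{(-\infty,x]}\psi_i\,d\mu_i\Big)^2\mu_i(dx)\ge(1-\beta_i)^2\int_{(-\infty,t_i]}F_i^2\,d\mu_i\ge\tfrac13(1-\beta_i)^2\beta_i^3 .$$

For $\tau^*$, let $Y_1,\dots,Y_4$ be i.i.d. with law $\mu_i$. By symmetry, $\mathbb E[\mathsf s(Y)\psi_i(Y_k)\psi_i(Y_l)]$ equals $c_i$ for the pairs $13$ and $24$, equals $-c_i$ for $12$ and $34$, and vanishes for $14$ and $23$. Here
$$c_i=\tfrac12\,\mathbb E\big[\mathbf 1_{13|24}\{\psi_i(Y_1)-\psi_i(Y_2)\}\{\psi_i(Y_3)-\psi_i(Y_4)\}\big]\ge\beta_i^2(1-\beta_i)^2,$$
because $\psi_i$ is monotone. Hence $c_{ij}=4c_ic_j$.

In all three cases $c_{ij}\gtrsim1$, which completes the proof. ∎
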